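\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\title{Schwartz-Zippel Bounds for Two-dimensional Products\\ by Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nassajian Mojarrad, Pham, Valculescu, and de Zeeuw bounded the number of points that a non-Cartesian variety $X\subset\C^4$ can share with a product of two $n$-point subsets of $\C^2$. Their bound is $O(n)$ when $\dim X\le 2$, and $O(n^{4/3+\eps})$ when $\dim X=3$. We give short, self-contained proofs of both bounds, for sets of any sizes and with no $\eps$.

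The $\eps$ was recently removed by Le Quang-Ham, who extended Lewko's proof of the Szemer\'edi-Trotter theorem. We keep the interpolation step of that method, and replace its estimate for orders of contact by a linear independence statement that follows from the product rule. No incidence theorem, partitioning, or elimination theory is needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

For finite sets $U,V\subset\C$, a plane curve of degree $d$ passes through $O_d(|U|+|V|)$ points of the grid $U\times V$. This is the planar case of the Schwartz-Zippel lemma. Nassajian Mojarrad, Pham, Valculescu, and de Zeeuw \cite{MPVZ} studied the analogous quantity
\[|X\cap(P\times Q)|,\]
where $X\subset\C^4$ is a variety and $P,Q\subset\C^2$ are finite. Some varieties have to be excluded, because a product of two plane curves contains arbitrarily large sets $P\times Q$. The following definition from \cite{MPVZ} describes the exceptions. The coordinates on $\C^4$ are $x,y,s,t$.

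\begin{definition}
A variety $X\subset\C^4$ is \emph{Cartesian} if its ideal $I(X)$ is contained in an ideal $(G,K)$ generated by non-constant polynomials $G\in\C[x,y]$ and $K\in\C[s,t]$.
\end{definition}

We reprove the two main theorems of \cite{MPVZ}, in the following forms.

\begin{theorem}\label{thm:two}
If $X\subset\C^4$ is a non-Cartesian variety of degree $d$ and dimension at most two, then all finite sets $P,Q\subset\C^2$ satisfy
\[|X\cap(P\times Q)|\le 2d^2|P|+d^2|Q|.\]
\end{theorem}

\begin{theorem}\label{thm:three}
If $X\subset\C^4$ is a non-Cartesian variety of degree $d$ and dimension three, then all finite sets $P,Q\subset\C^2$ satisfy
\[|X\cap(P\times Q)|=O\Bigl(d^6\bigl(|P|^{2/3}|Q|^{2/3}+|P|+|Q|\bigr)\Bigr),\]
with an absolute implied constant.
\end{theorem}

In \cite{MPVZ} the dependence on $d$ is unspecified, and the first term in Theorem~\ref{thm:three} carries an extra factor $|P|^\eps$ unless $P,Q\subset\R^2$. The case $X=Z(y-tx-s)$ is the Szemer\'edi-Trotter theorem \cite{ST} over $\C$, so the exponents cannot be lowered.

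The original proof of Theorem~\ref{thm:three} is a reduction to the incidence bounds of Pach and Sharir \cite{PS} over $\R$ and of Sheffer, Szab\'o, and Zahl \cite{SSZ} over $\C$, which contain most of the difficulty. In 2026, Lewko \cite{Lew} and, independently, Miao and Xie \cite{MX} found algebraic proofs of the Szemer\'edi-Trotter theorem. The closest work to the present paper is that of Le Quang-Ham \cite{Le}. It extends Lewko's method to algebraic graphs over arbitrary fields, and deduces the bound of \cite{MPVZ} without the $\eps$. Thus the removal of the $\eps$ is not new; our contribution is a simpler proof.

\paragraph{The method.}
Write $X=Z(F)$, and view $Q$ as a set of $n$ curves $F(\cdot,q)=0$. Suppose that each point of $P$ lies on many more than $B$ of these curves. The method of \cite{Lew,Le} has two halves. The first produces a polynomial $r(x,y)$ of degree $O_d(n/B)$ that, at each $p\in P$, vanishes to some order $\mu_p\ge B$ along a curve from a one-parameter subfamily. We take this half from those papers. The second half shows that, apart from some exceptional points, $\sum\mu_p=O_d(n^2/B^2)$. This is done in \cite{Lew,Le} by making $r$ squarefree and intersecting it with a derivative. The two may have common factors, and for general $F$ their analysis in \cite{Le} uses resultants, discriminants, and derivations of function fields.

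We do the second half differently. A random sample of $n/B$ of the given curves yields polynomials $g_p$ of degree $O_d(n/B)$ that separate half of the points. If $\D$ is differentiation along the curves, then the products
\[g_p\cdot\D^jr\qquad(0\le j\le\mu_p)\]
are linearly independent, by the product rule. They lie in a space of dimension $O_d(n^2/B^2)$, and this gives the estimate. The factorization of $r$ plays no part in this count.

\paragraph{Outline.}
Section~\ref{sec:products} shows that a non-Cartesian variety contains no large product. Theorem~\ref{thm:two} is proved in Section~\ref{sec:two}, and Theorem~\ref{thm:three} in Section~\ref{sec:three}. Section~\ref{sec:discussion} compares the proof with earlier ones.

\section{Products contained in a variety}\label{sec:products}

\subsection{Standard facts}

A \emph{curve} is the zero set in $\C^2$ of a non-constant polynomial. The \emph{degree} of a variety is the sum of the degrees of its irreducible components. Every subvariety of a non-Cartesian variety is non-Cartesian, since it has a larger ideal. Besides Hilbert's Nullstellensatz, we use the following facts.

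\begin{itemize}
\item[(A)] \emph{B\'ezout's inequality} \cite[Sections 3.3 and 5.3]{Ful}. Coprime polynomials in two variables, of degrees $a$ and $b$, have at most $ab$ common zeros. If the first is irreducible with zero set $\Gamma$, then the order to which the second vanishes along $\Gamma$ at a smooth point is also at most $ab$.

\item[(B)] \emph{Degrees} \cite[Lemma 2, Theorem 1, Proposition 3]{Hei}. A variety of degree $d$ is the common zero set of polynomials of degree at most $d$. The closure of its image under a coordinate projection has degree at most $d$. Also $\deg(X\cap Y)\le\deg X\cdot\deg Y$. An irreducible hypersurface of degree $d$ is the zero set of an irreducible polynomial of degree $d$.

\item[(C)] \emph{Counting monomials.} Among the polynomials of degree at most $D$ in $k$ variables, the multiples of a nonzero polynomial of degree at most $d$ have codimension at most $d(D+1)^{k-1}$. Indeed, the codimension is at most the number of monomials with degree in $(D-d,D]$, and there are at most $(D+1)^{k-1}$ of each such degree.
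\end{itemize}

\subsection{Products of curves and products of finite sets}

The two lemmas below are versions of \cite[Theorems 2.2 and 2.5]{MPVZ}. We include their proofs, which follow the same ideas as the originals.

\begin{lemma}\label{lem:curves}
A variety $X\subset\C^4$ that contains a product of two curves is Cartesian.
\end{lemma}
\begin{proof}
Passing to components, we have $Z(G)\times Z(K)\subset X$ with $G$ and $K$ irreducible. Write a given $F\in I(X)$ as $\sum_i a_i(x,y)b_i(s,t)$ plus a multiple of $K$, with the $b_i$ linearly independent modulo $K$. For $p\in Z(G)$, the polynomial $\sum_i a_i(p)b_i$ vanishes on $Z(K)$, so it is divisible by $K$, and all $a_i(p)$ are zero. Hence $G$ divides every $a_i$, and $F\in(G,K)$.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $X\subset\C^4$ be non-Cartesian of degree at most $d$. If $I\times J\subset X$ for sets $I,J\subset\C^2$, possibly infinite, then $|I|\le d^2$ or $|J|\le d^2$.
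\end{lemma}
\begin{proof}
Suppose that a family of polynomials in two variables, of degree at most $d$, vanishes on no common curve. It has a nonzero member $f$, and each irreducible factor of $f$ fails to divide some member. A generic linear combination of members is then coprime to $f$, so by (A) the family has at most $d^2$ common zeros.

Now suppose that $|I|,|J|>d^2$, and let $F$ range over polynomials of degree at most $d$ that define $X$. The polynomials $F(\cdot,q)$ with $q\in J$ vanish on $I$, and therefore on a common curve $C$. The polynomials $F(p,\cdot)$ with $p\in C$ vanish on $J$, and therefore on a common curve $C^*$. So $C\times C^*\subset X$, contrary to Lemma~\ref{lem:curves}.
\end{proof}

\section{Varieties of dimension at most two}\label{sec:two}

The first theorem is a quick consequence of Lemma~\ref{lem:finite}.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The projections of $X$ to $\C^3$ are not dense. So by (B) there are nonzero polynomials $g(x,s,t)$ and $h(y,s,t)$ of degree at most $d$ that vanish on $X$. Let $K(s,t)$ be the product of a nonzero coefficient of $g$, as a polynomial in $x$, and a nonzero coefficient of $h$, as a polynomial in $y$. If $K(q)\ne0$, then a point $(x,y,q)\in X$ has at most $d$ choices for $x$ and $d$ choices for $y$. Such a $q$ therefore contributes at most $d^2$ pairs.

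Assign each remaining $q\in Q$ to an irreducible component $W$ of $Z(K)$ that contains it. By Lemma~\ref{lem:finite}, at most $d^2$ points $p$ satisfy $\{p\}\times W\subset X$, and these contribute at most $d^2$ pairs for each $q$ assigned to $W$. For any other $p$, some defining polynomial of $X$ of degree at most $d$ is not identically zero on $\{p\}\times W$. By (A), this $p$ contributes at most $d\deg W$ pairs with $q\in W$. Since $\sum_W\deg W\le 2d$, the total is at most $d^2|Q|+2d^2|P|$.
\end{proof}

\section{Varieties of dimension three}\label{sec:three}

Until the final proof of this section, fix a polynomial $F\in\C[x,y,s,t]$ of degree $d\ge1$ such that $Z(F)$ is not Cartesian, a set $Q\subset\C^2$ of $n\geq 1$ points, and an integer $B\ge1$. Put
\[A=\lceil 2dn/B\rceil,\qquad C_q=\{p\in\C^2:F(p,q)=0\},\qquad C_p^*=\{q\in\C^2:F(p,q)=0\}.\]
A pair $(p,q)\in Z(F)$ is \emph{regular} if the partial derivatives $F_y$ and $F_s$ are both nonzero there. A point $p$ is \emph{rich} if it forms a regular pair with at least $8d^3B$ points of $Q$. Our goal is to bound the number of rich points.

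Differentiation along the curves $C_q$ is the derivation
\[\D U=F_yU_x-F_xU_y\]
of $\C[x,y,s,t]$. It satisfies $\D F=\D s=\D t=0$, and it raises both the total degree and the degree in $(s,t)$ by at most $d$. For $z\in Z(F)$, let $\ord_z(U)$ be the least $j\ge0$ with $(\D^jU)(z)\ne0$, or $\infty$ if there is none.

\subsection{A polynomial with high orders of contact}

The construction in the first lemma is due to Lewko \cite{Lew} for lines, and to Le Quang-Ham \cite{Le} for algebraic families.

\begin{lemma}\label{lem:contact}
Let $P$ be a finite set of rich points. There are a number $c\in\C$, a polynomial $r\in\C[x,y]$ of degree at most $A$, and points $z_p=(p,s_p,c)\in Z(F)$ for $p\in P$, such that
\[B\le\ord_{z_p}(r)\le dA\]
for all but at most $d^2A$ of the points $p\in P$.
\end{lemma}
\begin{proof}
The polynomials $R(x,y,t)$ of degree at most $A$ in $(x,y)$ and at most $B$ in $t$ form a space of dimension $(B+1)\binom{A+2}{2}>dn(A+1)$. For each $q=(s_q,t_q)\in Q$ with $F(\cdot,q)\not\equiv0$, we require $F(\cdot,q)$ to divide $R(\cdot,t_q)$. By (C), this is at most $d(A+1)$ linear conditions for each $q$, so some $R\ne0$ satisfies them all. Since $\D F=\D s=\D t=0$, each such $F(\cdot,q)$ also divides $(\D^jR)(\cdot,q)$ for every $j$. Hence all $\D^jR$ vanish at all regular pairs in $P\times Q$.

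Fix $p\in P$. Then $C_p^*$ is a curve with at most $d$ irreducible components. One of them, $\Gamma_p$, contains at least $8d^2B$ points $q\in Q$ for which $(p,q)$ is regular. For $j<B$, the polynomial $(\D^jR)(p,\cdot)$ vanishes at these points and has degree at most $B+dj\le2dB$. So (A) gives
\begin{equation}\label{eq:vanish}
\D^jR=0\quad\text{on }\{p\}\times\Gamma_p\qquad\text{for }0\le j<B.
\end{equation}

Neither $F_s(p,\cdot)$ nor $F_y(p,\cdot)$ vanishes identically on $\Gamma_p$. The first fact shows that $\Gamma_p$ is not a line of the form $t=c$, so it meets all but finitely many such lines. Moreover, all but finitely many $q\in\Gamma_p$ satisfy
\begin{equation}\label{eq:generic}
F_y(p,q)\ne0\qquad\text{and}\qquad|C_q\cap P|\le d^2.
\end{equation}
For the second condition, note that at most $d^2$ points $p'\in P$ have $\Gamma_p\subset C_{p'}^*$, by Lemma~\ref{lem:finite}, and that every other $C_{p'}^*$ meets $\Gamma_p$ in a finite set. We can therefore choose $c$ such that $r=R(x,y,c)$ is nonzero and every $\Gamma_p$ has a point $q_p=(s_p,c)$ satisfying \eqref{eq:generic}. Set $z_p=(p,q_p)$. Since $\D^jr=\D^jR$ wherever $t=c$, we get $\ord_{z_p}(r)\ge B$ from \eqref{eq:vanish}.

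As $F_y(z_p)\ne0$, the curve $C_{q_p}$ is a smooth graph over the $x$-axis near $p$, and on this graph $\D$ acts as $F_y\,\frac{d}{dx}$. So $\ord_{z_p}(r)$ is the order to which $r$ vanishes at $p$ along the component $\gamma_p$ of $C_{q_p}$ through $p$. By (A), it is at most $dA$ unless $\gamma_p$ is a component of $Z(r)$. There are at most $A$ such components, and by \eqref{eq:generic} each of them equals $\gamma_p$ for at most $d^2$ points $p$.
\end{proof}

\subsection{Separating the points}

Next we show that half of the rich points can be separated by polynomials of degree $O_d(A)$. The triangular system in the proof is the one that R\'onyai, Babai, and Ganapathy \cite{RBG} used to count zero-patterns.

\begin{lemma}\label{lem:separate}
Let $P$ be a finite set of rich points. There is a subset $P'\subset P$ with $|P'|\ge|P|/2$, and there are polynomials $g_p\in\C[x,y]$ for $p\in P'$, of degree at most $dA+d^2$, such that $g_p(p)=1$ and $g_p(p')=0$ for all other $p'\in P'$.
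\end{lemma}
\begin{proof}
Let $S$ be a uniformly random subset of $Q$ of size $\lceil n/B\rceil\le A$, and put $S_p=S\cap C_p^*$ for $p\in P$. The mean $\lambda$ of $|S_p|$ is at least $8d^3$. Its variance is at most $\lambda$, because the events $q\in S$ are negatively correlated. By Chebyshev's inequality, $|S_p|\le d^2$ has probability at most $4/\lambda\le1/2$. So we can fix $S$ such that $P'=\{p\in P:|S_p|>d^2\}$ contains at least half of $P$.

By Lemma~\ref{lem:finite}, at most $d^2$ points of $P'$ share the same set $S_p$. For $p\in P'$, let
\[h_p=\prod_{q\in S\setminus S_p}F(\cdot,q)\ \cdot\prod_{\substack{p'\in P'\setminus\{p\}\\ S_{p'}=S_p}}\ell_{p,p'},\]
where $\ell_{p,p'}$ is a linear polynomial that vanishes at $p'$ but not at $p$. Then $\deg h_p\le dA+d^2$ and $h_p(p)\ne0$. For any other $p'\in P'$ we have $h_p(p')=0$, unless $S_{p'}$ is a proper subset of $S_p$. When $P'$ is ordered by $|S_p|$, the matrix $(h_p(p'))$ is thus triangular with nonzero diagonal. Inverting it gives the $g_p$ as linear combinations of the $h_p$.
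\end{proof}

\subsection{Independence of the derivatives}

The following observation takes the place of the contact estimates of \cite{Lew,Le}.

\begin{lemma}\label{lem:independent}
Let $P'\subset\C^2$ be finite, let $c\in\C$, and let $z_p=(p,s_p,c)\in Z(F)$ for $p\in P'$. Let $r,g_p\in\C[x,y]$ be such that every $\mu_p=\ord_{z_p}(r)$ is finite, $g_p(p)=1$, and $g_p(p')=0$ for all other $p'\in P'$. Then the polynomials
\[g_p\,\D^jr\qquad(p\in P',\ 0\le j\le\mu_p)\]
are linearly independent modulo the ideal $(F,t-c)$.
\end{lemma}
\begin{proof}
Suppose that a nontrivial combination $U=\sum a_{p,j}\,g_p\D^jr$ lies in the ideal. Fix a pair $(p,j)$ with $a_{p,j}\ne0$ and $j$ as large as possible. Since $\D$ maps the ideal into itself, $\D^{\mu_p-j}U$ vanishes at $z_p$. On the other hand, the product rule gives
\[\D^{\mu_p-j}U=\Bigl(\sum_{p'}a_{p',j}\,g_{p'}\Bigr)\D^{\mu_p}r+\sum_{i<\mu_p}U_i\,\D^ir\]
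for some polynomials $U_i$. The value of the right side at $z_p$ is $a_{p,j}\,(\D^{\mu_p}r)(z_p)$, which is not zero.
\end{proof}

\subsection{Counting incidences}

The three lemmas combine into a bound on the number of rich points.

\begin{proposition}\label{prop:rich}
Every finite set $P$ of rich points satisfies
\[|P|=O\bigl(d^7n^2/B^3+d^3n/B\bigr).\]
\end{proposition}
\begin{proof}
We may assume that $P$ is not empty, so that $n\ge B$ and $A\le3dn/B$. Take $c$, $r$, and the points $z_p$ from Lemma~\ref{lem:contact}, and discard the at most $d^2A$ exceptional points. Apply Lemma~\ref{lem:separate} to the rest, obtaining $P'$ and the polynomials $g_p$. Then $|P|\le2|P'|+d^2A$.

As $B\le\mu_p\le dA$ for $p\in P'$, Lemma~\ref{lem:independent} provides at least $B|P'|$ polynomials, each of degree at most
\[(dA+d^2)+(A+d\cdot dA)\le4d^2A.\]
After we substitute $t=c$, they are linearly independent in $\C[x,y,s]$ modulo $F(x,y,s,c)$. This last polynomial is nonzero, by Lemma~\ref{lem:curves}. So (C) gives
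\[B|P'|\le d\,(4d^2A+1)^2,\]
and the bound follows.
\end{proof}

It remains to dispose of the pairs that are not regular, and to sum over $P$.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The components of $X$ are non-Cartesian and their degrees add up to $d$, so it is enough to treat each one separately. Theorem~\ref{thm:two} covers those of dimension at most two. We may thus assume that $X=Z(F)$ with $F$ irreducible of degree $d$. By symmetry we may also assume that $m=|P|$ and $n=|Q|$ satisfy $m\ge n\ge1$.

Since $X$ is not Cartesian, $F$ involves one of $x,y$ and one of $s,t$. After renaming, $F_y$ and $F_s$ are nonzero polynomials, and the irreducible polynomial $F$ does not divide their product. The pairs in $X$ that are not regular therefore form a non-Cartesian variety $X\cap Z(F_yF_s)$ of dimension at most two and degree at most $2d^2$. By Theorem~\ref{thm:two}, $O(d^4(m+n))$ of them lie in $P\times Q$.

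List $P$ as $p_1,\dots,p_m$ so that the numbers $k_i$ of regular pairs in $\{p_i\}\times Q$ are non-increasing. If $k_i\ge8d^3$, then $p_1,\dots,p_i$ are rich for $B=\lfloor k_i/(8d^3)\rfloor$, and Proposition~\ref{prop:rich} gives $i=O(d^7n^2/B^3+d^3n/B)$. Solving for $B$ and using $k_i\le16d^3B$, we find that for every $i$,
\[k_i=O\bigl(d^6(n^{2/3}i^{-1/3}+n/i+1)\bigr).\]
Hence the number of regular pairs in $P\times Q$ is
\[\sum_{i=1}^mk_i=O\bigl(d^6(m^{2/3}n^{2/3}+n\log(2m)+m)\bigr).\]
Finally, $n\log(2m)\le n^{2/3}m^{1/3}\log(2m)=O(m^{2/3}n^{2/3})$, because $n\le m$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\paragraph{Comparison with earlier proofs.}
The proof in \cite{MPVZ} needs a quantitative theorem on the dimension of fibers, a coloring argument, and the incidence theorems of \cite{PS,SSZ}. None of these is used here.

The proof in \cite{Le} reaches a more general result, valid in every characteristic. Even over $\C$, however, it passes through a classification of the components of the curves and their duals, a coloring of the points, a resultant construction that locates persistent singularities, and the analysis of exceptional factors in the contact estimate. Here one application of Theorem~\ref{thm:two} removes the singular incidences, and Lemma~\ref{lem:finite} handles all shared components. Lemmas~\ref{lem:separate} and~\ref{lem:independent} replace the contact estimate. In particular, we never intersect two curves that both have large degree.

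\paragraph{Related results.}
Milojevi\'c, Sudakov, and Tomon \cite{MST} applied the zero-pattern bound of \cite{RBG} to algebraic graphs over arbitrary fields, and in the planar case obtained the exponent $3/2$. In our setting, that exponent is what results from counting only the polynomials $g_p$. The derivatives $\D^jr$ multiply the count by $B$, and this lowers the exponent to $4/3$. Repeated differentiation of an auxiliary polynomial along a vector field is a familiar device in transcendence theory, but we have not seen it combined with zero-patterns in this way.

\paragraph{About the characteristic.}
The essential use of characteristic zero is in Lemma~\ref{lem:contact}, where an order of vanishing is read off from iterated derivatives. This fails in characteristic $\ell>0$. For $F=y-tx-s$, the polynomial $R=(y^\ell-y)-t(x^\ell-x)$ vanishes on all the lines with $(s,t)\in\mathbb F_\ell^2$, and $\D R=0$. The bounds of \cite{Lew,Le} have an additional term $|P||Q|/\ell$ that accounts for such examples.

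\end{document}
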